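\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bfP}{\mathbf P}
\newcommand{\bfE}{\mathbf E}
\newcommand{\calS}{\mathcal S}
\newcommand{\n}{\mathbf n}
\newcommand{\one}{\mathbf 1}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\nlr}{\nleftrightarrow}

\title{Sharpness for Bernoulli percolation and the Ising model\\
by trading field for temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs that Bernoulli percolation and the Ising model have sharp
phase transitions. The results have the generality and the constants obtained
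by Duminil-Copin and Tassion: the graph is any transitive graph, and the
interaction may have infinite range.

For percolation, finite susceptibility, exponential decay and the mean-field
bound all follow from one inequality, which we prove by induction on the number
of edges. The same induction also yields the best possible lower bound on the
percolation probability in terms of $\beta/\beta_c$.

For the Ising model, we follow the largest magnetization of a finite system
along one curve in the $(\beta,h)$-plane. The only inputs are Griffiths'
inequalities and the switching lemma for random currents.
\end{abstract}

Section~\ref{sec:perco} treats percolation and Section~\ref{sec:ising} the
Ising model. Either can be read alone, but they share a principle. If the
magnetization at $\beta$ in some field $h>0$ equals $m$, then the model without
field is subcritical, with explicit bounds, at $s\beta$. Here $s=1-m$ for
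percolation and $s=\sqrt{1-m^2}$ for the Ising model.

\paragraph{General notation.}
Throughout, $G=(V,E)$ is an infinite, connected, locally finite graph with
distance $\mathrm d$, and $\Lambda_n$ is the ball of radius $n$ around a fixed
vertex $0$. Each pair $\{x,y\}$ of distinct vertices carries a coupling
$J_{x,y}\ge0$, and some group of automorphisms acting transitively on $V$
preserves $J$. We put $|J|:=\sum_yJ_{0,y}$, which may be infinite. The
couplings have \emph{finite range} if, for some integer $R\ge1$, they vanish on
all pairs at distance more than $R$. The parameter $\beta$ is always positive.

\section{Bernoulli percolation}\label{sec:perco}

\subsection{The main result}

Under $\bbP_\beta$, the pairs $\{x,y\}$, which we call edges, are open
independently with probabilities $1-e^{-\beta J_{x,y}}$. The symbol $\lr$ means
connection by a path of open edges. Write $C:=\{x:0\lr x\}$ and
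\[
\theta(\beta):=\bbP_\beta[0\lr\infty]=\bbP_\beta[|C|=\infty],
\qquad \beta_c:=\inf\{\beta:\theta(\beta)>0\}.
\]
Recall that $\theta$ is non-decreasing.

\begin{theorem}\label{thm:perco}
\begin{enumerate}
\item If $\beta>\beta_c$, then $\theta(\beta)\ge(\beta-\beta_c)/\beta$.
\item If $\beta<\beta_c$, then $\sum_{x\in V}\bbP_\beta[0\lr x]<\infty$.
\item If $\beta<\beta_c$ and $J$ has finite range, then there is $c>0$ such
that $\bbP_\beta[0\lr\Lambda_n^c]\le e^{-cn}$ for every $n\ge0$.
\end{enumerate}
\end{theorem}

The three items come from a single fact: if
$0<s\le\bbE_\beta[e^{-h|C|}]$, then
\begin{equation}\label{eq:product}
\bbE_\beta\big[e^{-h|C|}\big]\cdot\bbE_{s\beta}\big[e^{h|C|}\big]\le1 .
\end{equation}
When there are no edges, the left side equals $1$. Once $C$ is allowed to be
the cluster of an arbitrary finite set, the inequality can be checked one edge
at a time.

\subsection{Comments and consequences}

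\begin{description}
\item[Bibliographical comments.] Sharpness is due to Menshikov \cite{Men86} and
to Aizenman and Barsky \cite{AB87}; see \cite{AV08} for quasi-transitive graphs
and \cite{CC87} for the mean-field bound. The statement above is Theorem~1.1 of
Duminil-Copin and Tassion \cite{DT16}. Their proof defines a second critical
point through a finite-size criterion, then uses Russo's formula above that
point and the BK inequality below it. Proofs based on the OSSS inequality
appear in \cite{DRT19,Hut20}.

\item[Relation to Vanneuville's proof.] The closest argument to ours is that of
Vanneuville \cite{Van25}, which builds on \cite{Van22}. For nearest-neighbor
percolation, he shows that $\bbP_{p(1-m)}$ is stochastically dominated by
$\bbP_p$ conditioned on $C$ avoiding a ghost field, $m$ being the
magnetization. Integrating $e^{h|C|}$ gives a version of \eqref{eq:product}.
We take from him the idea of lowering the parameter by the factor $1-m$, the
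use of Harris' inequality, and the way the theorem is deduced. The
simplification is that \eqref{eq:product} can serve as its own induction
hypothesis. This removes the exploration, the conditioned measure, the pivotal
edges and the general criterion for stochastic domination (itself proved by
induction in \cite{Van25}), and it covers infinite range at no cost.

\item[Tools.] We use only Harris' inequality \cite{Har60}: two decreasing
functions of finitely many independent Bernoulli variables are non-negatively
correlated.

\item[The optimal mean-field bound.] Running the induction on the mean of $|C|$
improves Item~1, by a factor $2$ near $\beta_c$. We do not know of an earlier
occurrence of the resulting bound. It is not needed for
Theorem~\ref{thm:perco}, and is proved in Section~\ref{sec:optimal}.

\begin{proposition}\label{prop:optimal}
If $\beta>\beta_c>0$, then
$\theta(\beta)\ge1-\exp\big(-\frac{\beta}{\beta_c}\theta(\beta)\big)$.
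\end{proposition}

Equivalently, $\theta(\beta)$ is at least the survival probability of a
Galton--Watson tree with Poisson offspring of mean $\beta/\beta_c$. This
probability is asymptotic to $2(\beta-\beta_c)/\beta_c$ as
$\beta\searrow\beta_c$. Regular trees approach equality as their degree grows,
so no larger function of $\beta/\beta_c$ is a lower bound on all transitive
graphs.
\end{description}

\subsection{Proof of Item 1}

\begin{lemma}\label{lem:perco}
Let $h>0$ and $0<s\le\bbE_\beta[e^{-h|C|}]$. Then
$\bbE_{s\beta}[e^{h|C|}]\le1/s$.
\end{lemma}

As $h\searrow0$, $\bbE_\beta[e^{-h|C|}]$ tends to $1-\theta(\beta)$. So the
lemma applies, with a suitable $h$, to every $s\in(0,1-\theta(\beta))$. It
gives $\theta(s\beta)=0$, hence $s\beta\le\beta_c$. Therefore
$(1-\theta(\beta))\beta\le\beta_c$, which is Item~1.

\begin{proof}[Proof of Lemma~\ref{lem:perco}]
For a finite set $F$ of edges and a finite $A\subset V$, let $C_F(A)$ consist
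of $A$ and all vertices joined to $A$ by open paths in $F$. Set
\[
u_F(A):=\bbE_\beta\big[e^{-h|C_F(A)|}\big],\qquad
v_F(A):=\bbE_{s\beta}\big[e^{h|C_F(A)|}\big].
\]
By transitivity, $u_F(\{y\})\ge s$ for all $F$ and $y$. We show by induction on
$|F|$ that
\[
u_F(A)\,v_F(A)\le1\qquad\text{for every }A .
\]
The lemma follows by taking $A=\{0\}$ and letting $F$ increase to the set of
all edges.

If no edge of $F$ has exactly one endpoint in $A$, then $C_F(A)=A$ and the
product is $1$. Otherwise, choose $\{x,y\}\in F$ with $x\in A$ and $y\notin A$,
and let $F'$ be $F$ without this edge. Then $C_F(A)$ equals $C_{F'}(A)$ if the
edge is closed and $C_{F'}(A\cup\{y\})$ if it is open. Denote by $u_0,v_0$ the
values of $u_{F'},v_{F'}$ at $A$, and by $u_1,v_1$ their values at
$A\cup\{y\}$. Since
$C_{F'}(A\cup\{y\})=C_{F'}(A)\cup C_{F'}(\{y\})$, Harris' inequality gives
\begin{equation}\label{eq:harris}
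u_0\,u_{F'}(\{y\})\le u_1\le u_0 .
\end{equation}
Thus $r:=u_1/u_0$ lies in $[s,1]$. The odds that $\{x,y\}$ is open are
$a:=e^{\beta J_{x,y}}-1$ under $\bbP_\beta$ and $b:=e^{s\beta J_{x,y}}-1$ under
$\bbP_{s\beta}$. By convexity, $b\le sa\le ra$. The induction hypothesis says
that $v_0\le1/u_0$ and $v_1\le1/u_1$, so
\[
u_F(A)\,v_F(A)=\frac{u_0+au_1}{1+a}\cdot\frac{v_0+bv_1}{1+b}
\le\frac{(1+ar)(1+b/r)}{(1+a)(1+b)}
=1-\frac{(1-r)(a-b/r)}{(1+a)(1+b)}\le1 .\qedhere
\]
\end{proof}

\subsection{Proof of Items 2 and 3}

Take $\beta<\beta'<\beta_c$. Since $\theta(\beta')=0$, Lemma~\ref{lem:perco}
applies at $\beta'$ with $s=\beta/\beta'$ and some $h>0$. Hence
$\bbE_\beta[e^{h|C|}]\le1/s$, and in particular
$\sum_x\bbP_\beta[0\lr x]=\bbE_\beta[|C|]$ is finite.

If the range is $R$, then $0\lr\Lambda_n^c$ forces $|C|\ge n/R$, so this event
has probability at most $s^{-1}e^{-hn/R}$. Its probability is also at most
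$q:=1-e^{-\beta|J|}<1$, because it requires an open edge at $0$. The prefactor
can therefore be removed: for $q\in[0,1)$ and $a,c>0$, any small enough $t>0$
satisfies
\begin{equation}\label{eq:prefactor}
\min\{q,ae^{-cn}\}\le q^{1-t}a^te^{-tcn}\le e^{-tcn}\qquad\text{for all }n\ge0 .
\end{equation}
This completes the proof of Theorem~\ref{thm:perco}.

\subsection{Proof of Proposition~\ref{prop:optimal}}\label{sec:optimal}

We may assume $\theta(\beta)<1$. For $h>0$, put
$\mu:=-\log\bbE_\beta[e^{-h|C|}]$ and $s:=(1-e^{-\mu})/\mu$. With $u_F$ as
before, we show by the same induction that
\begin{equation}\label{eq:mean}
h\,\bbE_{s\beta}\big[|C_F(A)|\big]\le-\log u_F(A).
\end{equation}
Equality holds if no edge of $F$ leaves $A$. Otherwise choose $\{x,y\}$ and
define $u_0,u_1$ as above. By \eqref{eq:harris}, $\Delta:=\log(u_0/u_1)$ lies
in $[0,\mu]$. Let $K:=\beta J_{x,y}$ and
$f(t):=\log\big(1+e^{-t}(e^\Delta-1)\big)$. Conditioning on the edge, and using
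the induction hypothesis for the first relation, we get
\[
h\,\bbE_{s\beta}\big[|C_F(A)|\big]\le-\log u_1-\Delta e^{-sK},
\qquad -\log u_F(A)=-\log u_1-f(K).
\]
On $[0,\infty)$ we have $0\le f\le f(0)=\Delta\le\mu$. By concavity of
$z\mapsto1-e^{-z}$, it follows that $f'=-(1-e^{-f})\le-sf$. Thus
$f(K)\le\Delta e^{-sK}$, which proves \eqref{eq:mean}.

Taking $A=\{0\}$ and letting $F$ increase gives
$\bbE_{s\beta}[|C|]\le\mu/h$, so $s\beta\le\beta_c$. As $h\searrow0$, this
becomes $\beta\theta(\beta)\le-\beta_c\log(1-\theta(\beta))$, which is the
proposition.

\section{The Ising model}\label{sec:ising}

\subsection{The main result}

For a finite $\Lambda\subset V$ and $h\ge0$, let
$\langle\cdot\rangle_{\Lambda,\beta,h}$ be the expectation for the probability
measure on $\{-1,1\}^\Lambda$ with weights proportional to
\[
\exp\Big(\beta\sum_{\{x,y\}\subset\Lambda}J_{x,y}\sigma_x\sigma_y
+h\sum_{x\in\Lambda}\sigma_x\Big).
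\]
Letting $\Lambda\nearrow V$ defines $\langle\cdot\rangle_{\beta,h}$, and then
letting $h\searrow0$ defines $\langle\cdot\rangle^+_\beta$. The critical point
is $\beta_c:=\inf\{\beta:\langle\sigma_0\rangle_\beta^+>0\}$.

\begin{theorem}\label{thm:ising}
\begin{enumerate}
\item If $\beta>\beta_c$, then
$\langle\sigma_0\rangle_\beta^+\ge\sqrt{(\beta^2-\beta_c^2)/\beta^2}$.
\item If $\beta<\beta_c$, then
$\sum_{x\in V}\langle\sigma_0\sigma_x\rangle_\beta^+<\infty$.
\item If $\beta<\beta_c$ and $J$ has finite range, then there is $c>0$ such
that $\langle\sigma_0\sigma_x\rangle_\beta^+\le e^{-c\,\mathrm d(0,x)}$ for
every $x\in V$.
\end{enumerate}
\end{theorem}

The argument takes place in one finite set $\Lambda$ and concerns
\[
M=M(\beta,h):=\max_{x\in\Lambda}\,\langle\sigma_x\rangle_{\Lambda,\beta,h}.
\]
We switch off the field while lowering $\beta$, according to $\dot h=-h$ and
$\dot\beta=-\beta M^2$. Along this curve, $\beta\sqrt{1-M^2}$ does not decrease
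and $\beta M/h$ does not increase. The first fact limits how far $\beta$ falls.
The second shows that the magnetization vanishes linearly with the field.

\subsection{Comments and consequences}

\begin{enumerate}
\item Aizenman, Barsky and Fern\'andez \cite{ABF87} proved sharpness on
$\mathbb Z^d$, and the statement above is Theorem~2.1 of \cite{DT16}. The
proofs in \cite{DRT19,EHL26} avoid random currents and cover other models, but
their lower bound on the magnetization is linear in $\beta-\beta_c$, so they do
not give Item~1.

\item Our proof still uses random currents, and the current identities in it
are not new. Lemma~\ref{lem:ABF} is the differential inequality of
\cite{ABF87}, written for a finite system with no symmetry. The computation
\eqref{eq:chain} in its proof is a condensed form of Claims~1 and~2 of
\cite{DT16}, which follow \cite{ABF87}. Lemma~\ref{lem:simon} is a variant of
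the Simon--Lieb inequality \cite{Sim80,Lie80}, and the passage from Item~2 to
Item~3 is Simon's.

\item The simplification lies in evaluating the inequality at the most
magnetized vertex and integrating it by means of the two monotone quantities
above. Compared with \cite{DT16}, there is no second critical point, no
backbone representation and no GHS inequality, and there are no finite-volume
error terms to estimate. The other differential inequalities of \cite{ABF87}
are not needed either. Maximizing over the base point is a familiar device for
the susceptibility \cite{AN84,DT16}, and curves in the $(\beta,h)$-plane also
underlie the extrapolation principles of \cite{AF86}.
\end{enumerate}

\subsection{Preliminaries}

\paragraph{Griffiths' inequalities \cite{Gri67,KS68}.}
In a finite Ising system with non-negative couplings and fields, the
expectation of a product of spins is non-negative, and it is non-decreasing in
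each coupling and in the field at each vertex. Consequently the limits above
exist, are monotone in the parameters, and share the symmetries of $J$.
Moreover $M(\beta,h)\le\langle\sigma_0\rangle_{\beta,h}$.

\paragraph{The ghost vertex.}
Fix a finite $\Lambda$ and $\beta,h>0$. Add a vertex $g$, put
$W:=\Lambda\cup\{g\}$, and define $K_{x,y}:=\beta J_{x,y}$ and $K_{x,g}:=h$ for
$x,y\in\Lambda$. For $S\subset W$, let $\tau_S(x,y)$ be the two-point function
of the model on $S$ with couplings $K$ and no field. We set $\tau_S(x,y):=0$
unless $x,y\in S$. By spin-flip symmetry, for $x,y\in\Lambda$,
\[
\tau_W(x,y)=\langle\sigma_x\sigma_y\rangle_{\Lambda,\beta,h},\qquad
m_x:=\tau_W(x,g)=\langle\sigma_x\rangle_{\Lambda,\beta,h}.
\]
We also put $m_g:=\tau_W(g,g)=1$.

\paragraph{Random currents \cite{GHS70,Aiz82}.}
A current $\n$ on $S$ assigns a multiplicity $\n(x,y)\in\{0,1,\dots\}$ to each
pair in $S$, and so is a multigraph. Its sources $\partial\n$ are its vertices
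of odd degree; every connected component contains an even number of them. Its
weight is $w(\n):=\prod_{\{x,y\}}K_{x,y}^{\n(x,y)}/\n(x,y)!$. Let $Z_S^A$ be
the total weight of the currents on $S$ with sources $A$. Expanding the
exponentials shows that $Z_S^A/Z_S^\emptyset$ is the expectation of
$\prod_{x\in A}\sigma_x$ in the model on $S$.

In source sets, juxtaposition denotes symmetric difference. For instance, $Axy$
means $A\triangle\{x\}\triangle\{y\}$. Let $\bfP_S^{A,B}$ be the finite measure
which gives mass
\[
\frac{w(\n_1)\,w(\n_2)}{Z_W^\emptyset\,Z_S^\emptyset}
\]
to each pair formed by a current $\n_1$ on $W$ with sources $A$ and a current
$\n_2$ on $S$ with sources $B$. Its total mass is a product of two correlation
functions. We write $\bfE_S^{A,B}$ for the integral against it, and omit $S$
when $S=W$. Connections always refer to $\n_1+\n_2$.

We use two rules. The first is the \emph{switching lemma}, in the form of
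\cite[Lemma~2.2]{ADS15}: for $x,y\in S$ and any function $F\ge0$ of
$\n_1+\n_2$,
\begin{equation}\label{eq:switch}
\bfE_S^{A,xy}[F]=\bfE_S^{Axy,\emptyset}\big[F\,\one_{x\lr y\text{ in }S}\big].
\end{equation}
For the second, let $\calS_v$ be the set of vertices not connected to $v$. Then
\begin{equation}\label{eq:factor}
\bfP^{A,xy}[\calS_v=S]=\tau_S(x,y)\,\bfP^{A,\emptyset}[\calS_v=S]
\qquad\text{for }x,y\in S .
\end{equation}
Indeed, the event $\calS_v=S$ forces both currents to vanish between $S$ and
$W\setminus S$, and it puts no constraint on them inside $S$. The sum over the
restriction of $\n_2$ to $S$ thus factors out. It equals $Z_S^{xy}$ on the left
and $Z_S^\emptyset$ on the right. The same rule holds with the two currents
exchanged.

\begin{lemma}\label{lem:simon}
If $o\in S\subset W$ and $z\in W\setminus S$, then
\[
\tau_W(o,z)\le\sum_{x\in S}\sum_{y\in W\setminus S}
\tau_S(o,x)\,K_{x,y}\,\tau_W(y,z).
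\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:switch}, then increase $\n_1(x,y)$ by one. This gives
\[
\tau_S(o,x)\,K_{x,y}\,\tau_W(y,z)
=K_{x,y}\,\bfP_S^{oxyz,\emptyset}[o\lr x\text{ in }S]
=\bfE_S^{oz,\emptyset}\big[\n_1(x,y)\,\one_{o\lr x\text{ in }S}\big].
\]
When $\partial\n_1=oz$, there is a path in $\n_1$ from $o$ to $z$. Its first
step out of $S$ shows that the last integrand, summed over $x$ and $y$, is at
least $1$. Finally, $\bfE_S^{oz,\emptyset}[1]=\tau_W(o,z)$.
\end{proof}

\begin{lemma}\label{lem:ABF}
For every $o\in\Lambda$,
\[
m_o(1-m_o^2)\le h\,\frac{\partial m_o}{\partial h}
+\beta M^2\,\frac{\partial m_o}{\partial\beta}.
\]
\end{lemma}

\begin{proof}
For distinct $x,y\in W$, set
\[
D_{x,y}:=\{o\lr x,\ y\lr g,\ o\nlr g\},\qquad
\delta_{x,y}:=\bfP^{oxyg,\emptyset}[D_{x,y}].
\]
The derivative of $m_o$ in $K_{x,y}$ is the covariance of $\sigma_o\sigma_g$
and $\sigma_x\sigma_y$. By \eqref{eq:switch} and the parity of the number of
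sources in a component,
\begin{equation}\label{eq:derivative}
\frac{\partial m_o}{\partial K_{x,y}}
=\bfE^{oxyg,\emptyset}[1]-\bfE^{xy,og}[1]
=\bfP^{oxyg,\emptyset}[o\nlr g]=\delta_{x,y}+\delta_{y,x}.
\end{equation}
By parity again, $D_{x,y}$ coincides with $\{y,g\in\calS_o\}$ when
$\partial\n_1=oxyg$, and with $\{o,x\in\calS_g,\ y\notin\calS_g\}$ when
$\partial\n_1=ox$. Hence
\begin{equation}\label{eq:chain}
\begin{aligned}
m_y\,\delta_{x,y}
&\ge\bfE^{oxyg,\emptyset}\big[\tau_{\calS_o}(y,g)\big]
&&\text{by Griffiths' inequalities}\\
&=\bfP^{oxyg,yg}[D_{x,y}]&&\text{by \eqref{eq:factor}}\\
&=\bfP^{ox,\emptyset}[D_{x,y}]&&\text{by \eqref{eq:switch}}\\
&=\bfE^{\emptyset,\emptyset}\big[\tau_{\calS_g}(o,x)\,\one_{y\notin\calS_g}\big]
&&\text{by \eqref{eq:factor}.}
\end{aligned}
\end{equation}
Multiply by $K_{x,y}m_y$ and sum over ordered pairs. On the event $o\nlr g$,
Lemma~\ref{lem:simon} applies with $S=\calS_g$ and $z=g$. We obtain
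\[
\sum_{x\ne y}K_{x,y}\,m_y^2\,\delta_{x,y}
\ge m_o\,\bfP^{\emptyset,\emptyset}[o\nlr g]=m_o(1-m_o^2),
\]
where the equality is \eqref{eq:switch}. On the left, the terms with $x=g$
vanish. By \eqref{eq:derivative}, those with $y=g$ add up to
$h\,\partial m_o/\partial h$, and the others add up to at most
$\beta M^2\,\partial m_o/\partial\beta$.
\end{proof}

\subsection{Proof of Item 1}

The following statement is the counterpart of Lemma~\ref{lem:perco}.

\begin{lemma}\label{lem:ising}
Let $h>0$ and $0<s\le\sqrt{1-\langle\sigma_0\rangle_{\beta,h}^2}$. Then
$\langle\sigma_0\rangle_{s\beta,k}\le k/(sh)$ for all $k\in(0,h]$.
\end{lemma}

The lemma applies, with $h$ small, to any $s>0$ such that
$s^2<1-(\langle\sigma_0\rangle_\beta^+)^2$. It gives
$\langle\sigma_0\rangle^+_{s\beta}=0$, hence $s\beta\le\beta_c$. Therefore
$\beta^2\big(1-(\langle\sigma_0\rangle_\beta^+)^2\big)\le\beta_c^2$, which is
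Item~1.

\begin{proof}[Proof of Lemma~\ref{lem:ising}]
Fix a finite $\Lambda\ni0$. On $(0,\infty)^2$, the function $M$ is locally
Lipschitz with values in $(0,1)$. We may therefore define, for all $t\ge0$,
\[
h_t:=he^{-t},\qquad \dot\beta_t=-\beta_tM_t^2,\qquad\beta_0=\beta,
\qquad\text{where }M_t:=M(\beta_t,h_t).
\]
The function $M_t$ is the maximum of the finitely many $C^1$ functions
$m_o(\beta_t,h_t)$. So it is locally Lipschitz, and at almost every $t$ its
derivative is that of any function attaining the maximum. Lemma~\ref{lem:ABF}
at a vertex with $m_o=M_t$ gives
\[
\dot M_t\le-M_t(1-M_t^2).
\]
Consequently, almost everywhere,
\begin{align*}
\frac{d}{dt}\log\Big(\beta_t\sqrt{1-M_t^2}\Big)
&=-M_t^2-\frac{M_t\dot M_t}{1-M_t^2}\ge0,\\
\frac{d}{dt}\log\frac{\beta_tM_t}{h_t}
&=-M_t^2+\frac{\dot M_t}{M_t}+1\le0 .
\end{align*}
Since $M_0\le\langle\sigma_0\rangle_{\beta,h}$, the first line yields
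$\beta_t\ge\beta\sqrt{1-M_0^2}\ge s\beta$. Choose $t$ with $h_t=k$. By
Griffiths' inequalities and the second line,
\[
\langle\sigma_0\rangle_{\Lambda,s\beta,k}\le M_t
\le\frac{\beta}{\beta_t}\cdot\frac kh\cdot M_0\le\frac k{sh}.
\]
It remains to let $\Lambda\nearrow V$.
\end{proof}

\subsection{Proof of Items 2 and 3}

Take $\beta<\beta'<\beta_c$. Lemma~\ref{lem:ising}, applied at $\beta'$ with
$s=\beta/\beta'$, provides $a<\infty$ such that
$\langle\sigma_0\rangle_{\beta,k}\le ak$ for all small $k>0$. Let $B\subset V$
be finite and put $X:=\sum_{x\in B}\sigma_x$. By Griffiths' inequalities,
adding a field $k$ on $B$ raises the magnetization no more than adding it
everywhere. So, for small $k,\varepsilon>0$,
\[
\frac{\langle\sigma_0e^{kX}\rangle_{\beta,\varepsilon}}
{\langle e^{kX}\rangle_{\beta,\varepsilon}}
\le\langle\sigma_0\rangle_{\beta,k+\varepsilon}\le a(k+\varepsilon).
\]
Let $\varepsilon\searrow0$, divide by $k$, and let $k\searrow0$. As
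$\langle\sigma_0\rangle_\beta^+=0$, we find
$\sum_{x\in B}\langle\sigma_0\sigma_x\rangle_\beta^+\le a$. Since $B$ is
arbitrary, Item~2 follows.

Suppose now that $J$ has range $R$. By Item~2, there is $n\ge R$ such that
\[
\beta|J|\sum_{x\notin\Lambda_{n-R}}\langle\sigma_0\sigma_x\rangle_\beta^+
\le\tfrac12 .
\]
Apply Lemma~\ref{lem:simon} with $o=0$, $S=\Lambda_n$ and
$z\in\Lambda\setminus\Lambda_n$, and bound $\tau_S(0,x)$ by
$\langle\sigma_0\sigma_x\rangle_\beta^+$. The terms with $y=g$ contribute at
most $h|\Lambda_n|$. The other terms vanish unless $x\notin\Lambda_{n-R}$ and
$y\in\Lambda_L$, where $L:=n+R$. Letting $\Lambda\nearrow V$ and then
$h\searrow0$, we get
\[
\langle\sigma_0\sigma_z\rangle_\beta^+
\le\tfrac12\max_{y\in\Lambda_L}\,\langle\sigma_y\sigma_z\rangle_\beta^+
\qquad\text{for }z\notin\Lambda_n .
\]
By transitivity this can be iterated, so
$\langle\sigma_0\sigma_z\rangle_\beta^+\le2^{-\lfloor\mathrm d(0,z)/L\rfloor}$.
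Finally, in finite volume the conditional mean of $\sigma_0$ given the other
spins is at most $\tanh(\beta|J|+h)$ in absolute value. Hence
$\langle\sigma_0\sigma_z\rangle_\beta^+\le\tanh(\beta|J|)<1$ for $z\ne0$, and
\eqref{eq:prefactor} gives Item~3.

\end{document}
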